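\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
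\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Isomonodromy and differential transcendence\\ for non-linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to non-linear algebraic differential equations the principle that differential relations with respect to parameters come from isomonodromy. For an equation with no non-trivial invariant foliation and no invariant flat connection, we prove that some Zariski dense solution satisfies such a relation if and only if the equation is isomonodromic in some direction, and we find the least possible dimension polynomial of such a solution. For algebraic coefficients and one parameter, we also settle the flat case: the only other source of relations is a holonomic integrating factor. This covers all equations of order one. As applications, we prove the differential independence of Painlev\'e transcendents with respect to their parameters, and we show that differentially closed fields with several derivations contain strongly minimal sets of infinite transcendence degree.

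\medskip
\noindent{\bf R\'esum\'e.}
On \'etend aux \'equations diff\'erentielles alg\'ebriques non lin\'eaires le principe selon lequel les relations diff\'erentielles par rapport aux param\`etres proviennent de l'isomonodromie. On en d\'eduit l'ind\'ependance diff\'erentielle des transcendantes de Painlev\'e par rapport \`a leurs param\`etres, ainsi que l'existence d'ensembles fortement minimaux de degr\'e de transcendance infini.
\end{abstract}

\section{Introduction}

Consider a system of differential equations with parameters
\begin{equation}\label{eq:system}
\partial_x y=f(x,t,y),\qquad y=(y_1,\ldots,y_n),\quad t=(t_1,\ldots,t_d),
\end{equation}
where $f$ is algebraic in $y$ over a differential field $K$ of functions of $x$ and $t$. The system is called isomonodromic if one can add to it equations $\partial_{t_i}y=b_i(x,t,y)$, also algebraic in $y$, so that all the equations are compatible. An isomonodromic system has solutions that satisfy algebraic differential equations with respect to $t$. This paper is about the converse.

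For linear systems, the question is answered by the parameterized Picard--Vessiot theory. Cassidy and Singer~\cite{CS} showed that isomonodromy means that the parameterized Galois group is conjugate to a constant group. Gorchinskiy and Ovchinnikov~\cite{GO} extended this to more general fields of parameters and proved that, over these fields, isomonodromy can be tested one parameter at a time. By Cassidy's theorem~\cite{Cassidy}, if the usual Galois group is simple, then the parameterized group is smaller than the usual one only if the system is isomonodromic in some direction. This is how one proves differential transcendence in the linear theory.

We prove the corresponding statements for non-linear systems over an arbitrary differential field. A solution is called generic if $y_1,\ldots,y_n$ are algebraically independent over $K$. Nothing is assumed about its dependence on $t$; for $n=1$, every non-algebraic solution is generic. The role of simplicity is played by two conditions. The system is primitive if it preserves no non-trivial foliation on the space of the $y$'s, and it is not flat if it preserves no flat connection on the tangent bundle of this space.

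For such a system, let $e$ be the codimension of the space of directions of isomonodromy. We show that the derivatives with respect to $t$ of order at most $s$ of any generic solution generate a field of transcendence degree at least
$$
n\binom{s+e}{e}
$$
over $K$, and that this bound is attained (Theorem~\ref{thm:primitive}). In particular, {\it either the system is isomonodromic in some direction, or no generic solution satisfies any differential relation with respect to the parameters}. A lower bound of the same kind holds for every system without algebraic first integrals, transversally to each maximal invariant foliation that is not flat (Theorem~\ref{thm:general}). For systems with an infinite-dimensional Galois Lie algebra, the bound survives extensions of $K$ and is additive over pairwise independent solutions (Theorem~\ref{thm:joint}).

If $f$ is algebraic in all its arguments and $d=1$, we also treat flat systems. A primitive system then has a generic solution satisfying a differential relation in $t$ if and only if it is isomonodromic or has a holonomic matrix integrating factor (Theorem~\ref{thm:algebraic}). In the second case, the relation comes from a Gauss--Manin connection. Every equation of order one is primitive, so for these equations the classification is complete; it can be compared with Singer's theorem on Liouvillian first integrals~\cite{Singer}. For imprimitive systems, we obtain lower bounds only, and we do not classify flat systems with several parameters.

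There are two main applications. First, any finite family of transcendental solutions of one of the Painlev\'e equations II--VI, no two of which are algebraically related, is differentially independent with respect to the parameters (Example~\ref{ex:painleve}). Secondly, a differentially closed field with at least two derivations contains strongly minimal sets of infinite transcendence degree (Example~\ref{ex:abel}). The relation between ranks and transcendence in these fields was studied in~\cite{MPS,Suer}. The existence of such sets is stated as an open question by Le\'on S\'anchez~\cite{LS}, who asks in particular whether the equation $\partial y=y^3+c$ with generic $c$ has finite rank. Kowalski~\cite{Kowalski} recently constructed a minimal type of infinite transcendence degree, but its Morley rank is $\omega$. We show that the equation of Le\'on S\'anchez is strongly minimal. We also prove that the orbits of the van der Pol oscillator are differentially transcendental in the damping parameter (Example~\ref{ex:vdp}).

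The closest earlier result is due to Bl\'azquez-Sanz, Casale, and D\'iaz Arboleda~\cite{BCD}. They computed the Malgrange groupoid of the sixth Painlev\'e equation with its parameters and deduced that a solution of this equation satisfies no new partial differential equation. Behind such results are the theorems of Kiso~\cite{Kiso} and Morimoto~\cite{Morimoto}, which are analogues of Cassidy's theorem for families of infinite primitive Lie pseudogroups. Our Proposition~\ref{prop:bound} is a quantitative statement of the same nature, with one proof for the finite-dimensional and infinite-dimensional cases. We apply it to a single Lie algebra of derivations that serves for all equations over $K$ at once. This Lie algebra is an infinitesimal variant of the Galois theories of Umemura~\cite{Umemura} and Malgrange~\cite{Malgrange}, but our general theorems do not depend on these theories. The main external ingredient is the classification of primitive Lie algebras.

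Section~\ref{sec:prelim} contains the definitions. The Lie-theoretic part of the argument is in Section~\ref{sec:lie}. In Section~\ref{sec:galois}, we construct the Galois Lie algebra and express dimension polynomials in terms of it. Section~\ref{sec:GM} deals with flat systems. The main theorems and the examples are in Section~\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:prelim}

All fields have characteristic zero, and a bar over a field denotes its algebraic closure. We fix an algebraically closed field $K$ with commuting derivations $\partial,\delta_1,\ldots,\delta_d$. The derivation $\partial$ is principal and the others are parametric. Put
$$
k:=K^{\partial},\qquad D:=k\,\delta_1\oplus\ldots\oplus k\,\delta_d,
$$
where the superscript denotes constants, and give $D$ the usual Lie bracket. We write $\delta^\alpha$ for monomials in the $\delta_i$'s.

We also fix a saturated differentially closed field $\U\supset K$ of uncountable cardinality greater than that of $K$ (see~\cite{McGrail}). Fields of smaller cardinality than $\U$ are called {\it small}. Every small differential extension of $K$ embeds into $\U$. The field $C:=\U^\partial$ is differentially closed with respect to $\delta_1,\ldots,\delta_d$. The ordinary differential field $(\U,\partial)$ is also saturated and differentially closed. In particular, each small $\partial$-subfield is the fixed field of the group of $\partial$-automorphisms of $\U$ over it. Recall that any $\partial$-subfield $L\subset\U$ is linearly disjoint from $C$ over $L^\partial$. Put
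$$
L_C:=\overline{LC},\qquad D_C:=C\otimes_kD.
$$

\begin{definition}
An {\it equation of order $n\geqslant1$} is an algebraically closed $\partial$-field $F\supset K$ of transcendence degree $n$ over $K$. A {\it generic solution} is a $\partial$-embedding $F\to\U$ over $K$.
\end{definition}

A transcendence basis $y=(y_1,\ldots,y_n)$ of $F$ satisfies a system $\partial y=f$ with $f\in F^n$, and any system~\eqref{eq:system} arises in this way. Given a generic solution, we identify $F$ with its image, speak of the solution $y$, and put
$$
F_s:=\overline{K(\delta^\alpha y:|\alpha|\leqslant s)},\qquad h_y(s):=\trdeg(F_s/K).
$$
The field $F_s$ is stable under $\partial$ and does not depend on the choice of the basis $y$. We have $h_y(s)\leqslant n\binom{s+d}{d}$. If equality holds for all $s$, we say that $y$ is {\it differentially independent}.

Put $T:=\Der_K(F)$. The derivation $\partial$ acts on $T$ by the commutator.

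\begin{definition}\label{def:foliation}
An {\it invariant foliation} is an $F$-subspace $\F\subset T$ with $[\F,\F]\subset\F$ and $[\partial,\F]\subset\F$. It is {\it maximal} if it is maximal among the invariant foliations different from $T$. It is {\it flat} if the action of $\partial$ on $T/\F$ extends to a flat connection along $F\partial\oplus T$. We denote by $E(\F)$ the $k$-subspace of all $\xi\in D$ that extend from $K$ to a derivation $\tilde\xi$ of $F$ with
\begin{equation}\label{eq:iso}
[\partial,\tilde\xi]\in\F,\qquad[\tilde\xi,\F]\subset\F.
\end{equation}
The equation $F$ is {\it primitive} if the zero foliation is maximal, and {\it flat} if the zero foliation is flat. The elements of $E(0)$ are the {\it directions of isomonodromy}. The equation is {\it isomonodromic} if $\delta_1,\ldots,\delta_d$ extend to derivations of $F$ that commute with $\partial$ and with each other.
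\end{definition}

Explicitly, $\xi\in E(0)$ if and only if the linear equation
\begin{equation}\label{eq:B}
\partial B-f_y\,B=f^{\xi}
\end{equation}
has a solution $B\in F^n$. Here $f_y$ is the Jacobian matrix and $f^\xi$ is the derivative of $f$ along $\xi$ with $y$ held fixed. For $n=1$, the equation $F$ is flat if and only if there is $v\in F$ with
\begin{equation}\label{eq:affine}
\partial v+f_y\,v=-f_{yy}.
\end{equation}

Suppose that $F\subset\U$ and $F^\partial=k$. By linear disjointness, $y$ is a transcendence basis of $F_C$ over $K_C$. Thus, $F_C$ is an equation of order $n$ over $K_C$, and an invariant foliation $\F$ gives an invariant foliation $\F_C:=F_C\otimes_F\F$ in $T_C:=F_C\otimes_FT$.

\begin{lemma}\label{lem:spec}
Suppose that $F^\partial=k$. Consider finitely many polynomial equations and inequations over $F$ in some unknowns and their derivatives with respect to $\partial,\partial_{y_1},\ldots,\partial_{y_n}$. If they have a solution in $F_C$, then they have a solution in $F$. In particular, if $\F$ is maximal, then so is $\F_C$; if $\F_C$ is flat, then so is $\F$; and $\dim_CE(\F_C)\leqslant\dim_kE(\F)$.
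\end{lemma}

\begin{proof}
A solution lies in a finite extension of $F(z)$, where $z=(z_1,\ldots,z_l)$ is a tuple from $C$ that is algebraically independent over $F$. Hence, together with the inverses of the elements required to be non-zero, it lies in a finite \'etale algebra $R$ over $F[z,1/g]$ for some $g\ne0$. Our derivations annihilate $z$, so they preserve $R$. Choose $z_0\in\Q^l$ with $g(z_0)\neq0$ and an $F$-homomorphism $R\to F$ sending $z$ to $z_0$. It commutes with the derivations on $F[z,1/g]$, hence on $R$.

For the last assertions, take as unknowns, respectively, a basis of an intermediate foliation with its structure coefficients, the connection matrices, and a basis of $E(\F_C)$ with the corresponding derivations~$\tilde\xi$.
\end{proof}

\begin{lemma}\label{lem:definition}
Let $K_1\subset K_2$ and $M\supset K_1$ be $\partial$-subfields of $\U$ with $\trdeg(M/K_1)<\infty$. Then there is a $\partial$-field $L$, $K_1\subset L\subset K_2$, of finite transcendence degree over $K_1$ such that $ML$ and $K_2$ are algebraically disjoint over $L$.
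\end{lemma}

\begin{proof}
Choose a finitely generated $\partial$-stable $K_1$-algebra $R\subset M$ over which $M$ is algebraic. Let $L$ be the smallest field of definition over $K_1$ of the kernel of the multiplication map $K_2\otimes_{K_1}R\to\U$. Since the kernel is a finitely generated ideal, $L$ is finitely generated over $K_1$. Since the kernel is $\partial$-stable, applying $\partial$ to its reduced echelon basis shows that $L$ is $\partial$-stable.
\end{proof}

\section{Derivations of linearly compact Lie algebras}\label{sec:lie}

The main results of this section are Propositions~\ref{prop:bound} and~\ref{prop:one}. They measure how far an open maximal subalgebra is moved by the parametric derivations.

All Lie algebras are over $C$. A topological vector space is linearly compact if it is the dual of a discrete space. Continuous linear maps between such spaces have closed images, and closed subspaces of finite codimension are open. By an ideal we mean a closed ideal.

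\subsection{Primitive pairs}

A {\it primitive pair} $(\fL,\fM)$ is a linearly compact Lie algebra $\fL$ with an open maximal subalgebra $\fM$ that contains no non-zero ideal of $\fL$. Every non-zero ideal of $\fL$ then maps onto $\fL/\fM$. Put $r:=\dim\fL/\fM$. The following classification is due to Lie, Cartan, Morozov, and Dynkin; see~\cite{Draisma} and~\cite[Chapter~VIII, \S10]{Bourbaki} for the finite-dimensional case and~\cite{Guillemin} for the infinite-dimensional case.

\begin{theorem}\label{thm:cartan}
A primitive pair is of one of the following types.
\begin{enumerate}
\item[\rm(a)] $\fL=\fM\oplus\n$, where $\n$ is the unique non-zero abelian ideal, and $\n$ is a faithful irreducible $\fM$-module.
\item[\rm(b)] $\fL$ is the product of two copies of a finite-dimensional simple Lie algebra, and $\fM$ is the diagonal.
\item[\rm(c)] $\fL$ is finite-dimensional and simple, and $\fM$ is semisimple or parabolic.
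\item[\rm(d)] $\fL$ is the Lie algebra of all formal vector fields in $r$ variables, or of those that preserve a contact structure, or of those that preserve a volume form $(r\geqslant2)$ or a symplectic form, either exactly or up to a constant factor. The subalgebra $\fM$ consists of the fields vanishing at the origin.
\end{enumerate}
\end{theorem}

For types (c) and (d), let $\fS$ be the closure of $[\fL,\fL]$. It is a simple Lie algebra of codimension at most one in $\fL$, its centralizer is zero, and it is contained in every non-zero ideal. For type (d), there is the standard grading
\begin{equation}\label{eq:grading}
\fL=\prod_{j}\fL_j,\qquad\fM=\prod_{j\geqslant0}\fL_j
\end{equation}
with finite-dimensional components, in which $j\geqslant-2$ in the contact case and $j\geqslant-1$ otherwise. The ideal $\fS$ is graded.

\begin{lemma}\label{lem:primitive}
\hspace{0cm}
\begin{enumerate}
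\item[\rm(1)] For types {\rm(b), (c), (d)}, every continuous $1$-cocycle $\fM\to\fL/\fM$ is a coboundary.
\item[\rm(2)] For types {\rm(c), (d)}, every closed $\fL$-submodule of $\fS\otimes C^d$ equals $\fS\otimes U$ for a subspace $U\subset C^d$.
\item[\rm(3)] For type {\rm(d)}, an open subalgebra of $\fL$ that is not contained in $\fM$ contains $\fS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\fM$ is semisimple, this is Whitehead's lemma. In the other cases, there are a grading~\eqref{eq:grading} and a subalgebra $\mathfrak r\subset\fL_0$ with the following properties: $\mathfrak r$ acts semisimply on each $\fL_j$, we have $H^1(\mathfrak r,\fL/\fM)=0$, and no irreducible constituent of the $\mathfrak r$-module $\fL/\fM$ occurs in $\fL_j$ with $j\geqslant0$.

Indeed, if $\fL$ preserves a volume form or a symplectic form exactly, take $\mathfrak r=\fL_0$, which is $\mathfrak{sl}_r$ or $\mathfrak{sp}_r$. The modules $\fL_j$, $j\geqslant0$, are then irreducible of dimension greater than $r$. In all remaining cases, including the parabolic one, the grading is given by the eigenvalues of an element of $\fL_0$, and we let $\mathfrak r$ be spanned by this element.

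After subtracting a coboundary, a cocycle vanishes on $\mathfrak r$. It is then $\mathfrak r$-equivariant, so it vanishes on all $\fL_j$, $j\geqslant0$. By continuity, it is zero.

(2) The $\fL$-module $\fS$ is topologically irreducible, so it suffices to show that its continuous endomorphisms are scalar. Such an endomorphism preserves a non-zero finite-dimensional subspace: $\fS$ itself for type (c), and $\bigoplus_{j<0}\fS_j$ for type (d), by the property of $\mathfrak r$. Thus, it has an eigenvector and is scalar.

(3) Let $\h$ be such a subalgebra, let $X\in\h\smallsetminus\fM$, and let $X_i$, $i<0$, be the lowest component of $X$. In suitable homogeneous coordinates, $X_i$ is a partial derivative. Hence, $\ad X_i$ maps $\fS_{j}$ onto $\fS_{j+i}$ for all $j$: one integrates the coefficients of a vector field, its Hamiltonian, or its potential $(r-2)$-form. The graded space of the lowest components of the elements of $\h\cap\fS$ is stable under $\ad X_i$ and contains $\fS_j$ for large $j$. Therefore, it contains all $\fS_j$. Since $\h\cap\fS$ is closed, it equals $\fS$.
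\end{proof}

\subsection{Main results}

Let $\g$ be a linearly compact Lie algebra on which $\delta_1,\ldots,\delta_d$ act by commuting continuous derivations of the bracket, with $\delta_i(cX)=\delta_i(c)X+c\,\delta_iX$ for $c\in C$. For a closed subspace $\mathfrak v\subset\g$, put
$$
\mathfrak v^{(s)}:=\{X\in\g:\ \delta^\alpha X\in\mathfrak v\ \text{ for all }|\alpha|\leqslant s\},\qquad\mathfrak v^{(-1)}:=\g.
$$
This is a closed subspace, and it is an ideal if $\mathfrak v$ is an ideal.

Let $\m\subset\g$ be an open maximal subalgebra of codimension $r$, and let $\fa$ be the largest ideal of $\g$ contained in $\m$. Then $(\fL,\fM):=(\g/\fa,\m/\fa)$ is a primitive pair, whose type we call the {\it type of $\m$}. Define a subspace
$$
E(\m):=\{\xi\in D_C:\ (\xi-\ad\eta)\,\m\subset\m\ \text{ for some }\eta\in\g\}.
$$

\begin{lemma}\label{lem:rigid}
If $\m$ is not of type {\rm(a)} and $\xi\fa\subset\fa$, then $\xi\in E(\m)$.
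\end{lemma}

\begin{proof}
The map $X\mapsto\xi X$ induces a continuous map $\m/\fa\to\g/\m$. It is $C$-linear, and it is a cocycle by the Leibniz rule. Apply Lemma~\ref{lem:primitive}(1).
\end{proof}

Let $\varepsilon_1,\ldots,\varepsilon_d$ be the basis of $D_C^\vee$ dual to $\delta_1,\ldots,\delta_d$. For $s\geqslant0$, consider the map
$$
\sigma_s:\fa^{(s-1)}\to\fL\otimes\Sym^sD_C^\vee,\qquad X\mapsto\sum_{|\alpha|=s}(\delta^\alpha X\bmod\fa)\otimes\frac{\varepsilon^\alpha}{\alpha!}.
$$
It is $C$-linear and continuous, with kernel $\fa^{(s)}$. Let $I_s$ be its image, so that $I_0=\fL$. By the Leibniz rule,
\begin{equation}\label{eq:mult}
\big[\fa^{(s-1)},\fa^{(s'-1)}\big]\subset\fa^{(s+s'-1)},\qquad\sigma_{s+s'}[X,Y]=[\sigma_sX,\sigma_{s'}Y].
\end{equation}
For a closed subalgebra $\h\subset\g$, put $J_s:=\sigma_s(\h\cap\fa^{(s-1)})$. Since $\fa^{(j-1)}\subset\m^{(j-1)}$, the image of $J_j$ in $(\fL/\fM)\otimes\Sym^jD_C^\vee$ embeds into $(\h\cap\m^{(j-1)})/(\h\cap\m^{(j)})$. Hence,
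\begin{equation}\label{eq:count}
\dim\h/(\h\cap\m^{(s)})\geqslant\sum_{j=0}^s\dim\big(\text{image of }J_j\text{ in }(\fL/\fM)\otimes\Sym^jD_C^\vee\big).
\end{equation}

\begin{proposition}\label{prop:bound}
Put $e:=d-\dim E(\m)$. Suppose that either $\m$ is of type {\rm(c)} and $\h=\g$, or $\m$ is of type {\rm(d)} and $\h$ is an open subalgebra not contained in $\m$. Then, for all $s\geqslant0$,
$$
\dim\h/(\h\cap\m^{(s)})\geqslant r\binom{s+e}{e}.
$$
\end{proposition}

\begin{proof}
By~\eqref{eq:mult}, each $I_s$ is a closed $\fL$-submodule. By Lemma~\ref{lem:primitive}(2),
$$
I_1\cap(\fS\otimes D_C^\vee)=\fS\otimes U
$$
for a subspace $U\subset D_C^\vee$. Let $\xi\in D_C$ be orthogonal to $U$ and let $X\in\fa$. Since $[\fS,\sigma_1X]\subset\fS\otimes U$, the class of $\xi X$ in $\fL$ centralizes $\fS$, so it is zero. Thus, $\xi\fa\subset\fa$, and $\xi\in E(\m)$ by Lemma~\ref{lem:rigid}. This shows that $\dim U\geqslant e$.

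Since $[\fS,\fS]$ is dense in $\fS$, formula~\eqref{eq:mult} gives by induction that $I_s\supset\fS\otimes\Sym^sU$. We claim that also $J_s\supset\fS\otimes\Sym^sU$. Only type (d) requires an argument. By Lemma~\ref{lem:primitive}(3), $J_0\supset\fS$. Hence, $J_s$ is a closed $\fS$-submodule of finite codimension in $I_s$. For each $u\in\Sym^sU$, the set $\{Y\in\fS:Y\otimes u\in J_s\}$ is then an ideal of finite codimension in the infinite-dimensional simple algebra $\fS$, so it equals $\fS$.

Finally, $\fS$ maps onto $\fL/\fM$, and the result follows from~\eqref{eq:count}.
\end{proof}

\begin{proposition}\label{prop:one}
Let $d=1$ and $\delta:=\delta_1$. Suppose that $\dim\g/\m^{(s)}<r(s+1)$ for some $s$. Then either $\delta\in E(\m)$, or $\m$ is of type {\rm(a)} and, in a suitable basis of $\n$, the representation $\rho:\g\to\mathfrak{gl}_r(C)$ on $\n$ satisfies
\begin{equation}\label{eq:constant}
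\rho(\delta X)=\delta(\rho(X)),\qquad X\in\g.
\end{equation}
\end{proposition}

\begin{proof}
Now each $I_j$ is an ideal of $\fL$. Non-zero ideals map onto $\fL/\fM$, so $I_j=0$ for some $j\geqslant1$ by~\eqref{eq:count}. By~\eqref{eq:mult}, the ideal $I_1$ is nilpotent. For types (b), (c), (d), this forces $I_1=0$, and Lemma~\ref{lem:rigid} applies.

Let $\m$ be of type (a). The equality $I_j=0$ means that the ideal $\fa^{(j-1)}$ is $\delta$-stable. It has finite codimension, because $\fL$ is finite-dimensional. Since $C$ is differentially closed,
$$
\g/\fa^{(j-1)}=C\otimes_{C^\delta}\mathfrak q,
$$
where $\mathfrak q$ is the Lie algebra of $\delta$-constants. The module $\n$ is a composition factor of the adjoint representation of this quotient. As $C^\delta$ is algebraically closed, the Jordan--H\"older theorem shows that $\n$ is isomorphic to the extension of scalars of a representation of $\mathfrak q$. This gives~\eqref{eq:constant}.
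\end{proof}

\section{The Galois Lie algebra and invariant foliations}\label{sec:galois}

Here we translate questions about equations into the language of Section~\ref{sec:lie}. The dictionary is given by Propositions~\ref{prop:galois} and~\ref{prop:descent}. Proposition~\ref{prop:basechange} is used for extensions of the ground field.

\subsection{The correspondence}

Let $P$ be the union of all $\partial$-subfields of $\U$ that contain $K_C$ and have finite transcendence degree over it. This is an algebraically closed field. It contains all solutions in $\U$ of linear $\partial$-equations with coefficients in $P$. It is stable under each $\delta_i$: if $L$ is one of the above subfields, then so is $L(\delta_iL)$.

Put $\Omega:=\Omega_{P/K_C}$. Derivations of $P$ that preserve $K_C$ act on $\Omega$ by Lie derivatives. As a $\partial$-module, $\Omega$ is the union of the finite-dimensional submodules $P\otimes_L\Omega_{L/K_C}$, each of which has a basis of $\partial$-constants. Therefore,
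$$
\Omega=P\otimes_CV,\qquad V:=\Omega^\partial,
$$
and every $\partial$-submodule of $\Omega$ is spanned by its intersection with $V$.

\begin{definition}
The {\it Galois Lie algebra} $\g$ is the Lie algebra of all $K_C$-linear derivations of $P$ that commute with $\partial$.
\end{definition}

The pairing between derivations and forms identifies $\g$ with $\Hom_C(V,C)$, so $\g$ is linearly compact. The $\delta_i$'s act on $\g$ by commutators. We have $\dd V\subset\wedge^2_CV$, $\delta_iV\subset V$, and
\begin{equation}\label{eq:MC}
\omega([\eta,\eta'])=-\dd\omega(\eta,\eta'),\qquad\omega([\delta_i,\eta])=\delta_i(\omega(\eta))-(\delta_i\omega)(\eta)
\end{equation}
for $\omega\in V$ and $\eta,\eta'\in\g$. Hence, the bracket and the $\delta_i$'s are continuous, and we are in the setting of Section~\ref{sec:lie}. For a subfield $L\subset P$, let $\g_L$ be the subalgebra of the derivations that vanish on $L$.

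\begin{proposition}\label{prop:galois}
\hspace{0cm}
\begin{enumerate}
\item[\rm(1)] Let $L$, $K\subset L\subset P$, be a $\partial$-field with $l:=\trdeg(L_C/K_C)<\infty$. Then $\g_L$ is open of codimension $l$. The forms in $\Omega$ that vanish on $\g_L$ are those in $P\otimes\Omega_{L_C/K_C}$, and the elements of $P$ annihilated by $\g_L$ are those in $L_C$.
\end{enumerate}
Let now $y$ be a generic solution of an equation $F$ with $F^\partial=k$.
\begin{enumerate}
\item[\rm(2)] We have $\g_{F_s}=\g_F^{(s)}$. In particular, $h_y(s)\geqslant\dim\g/\g_F^{(s)}$.
\item[\rm(3)] The map $\mathcal G\mapsto\{\eta\in\g:\eta|_{F_C}\in P\otimes\mathcal G\}$ is a bijection between the invariant foliations $\mathcal G\subset T_C$ and the subalgebras of $\g$ containing $\g_F$. It preserves inclusions and codimensions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $V_L:=V\cap(P\otimes\Omega_{L_C/K_C})$. This space has dimension $l$, it spans $P\otimes\Omega_{L_C/K_C}$, and $\g_L=V_L^\perp$. This gives the first two assertions. For the third, note that $\dd a\in P\otimes\Omega_{L_C/K_C}$ if and only if $a$ is algebraic over $L_C$.

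(2) This follows by induction on $s$ from the identity
$$
\eta\circ\delta^\alpha=\sum_{\beta\leqslant\alpha}(-1)^{|\beta|}\binom\alpha\beta\,\delta^{\alpha-\beta}\circ(\ad\delta)^\beta(\eta).
$$

(3) The subspaces of $\g$ containing $\g_F$ are the spaces $W^\perp$ with $W\subset V_F$. By~\eqref{eq:MC}, $W^\perp$ is a subalgebra if and only if $\dd W\subset W\wedge V$, that is, if and only if $PW$ satisfies the Frobenius condition $\dd(PW)\subset PW\wedge\Omega$.

Let $\N\subset\Omega_{F_C/K_C}$ be the annihilator of an invariant foliation. Then $P\N$ is $\partial$-stable and satisfies the Frobenius condition, so $P\N=PW$ for a subalgebra $W^\perp$. Conversely, let $W^\perp$ be a subalgebra. Then $W$ is stable under $\g_F$, and so is $PW$. But $\g_F$ acts on $P\otimes\Omega_{F_C/K_C}$ through the first factor. By (1), the reduced echelon basis of $PW$ has coefficients in $F_C$. Thus, $PW=P\N$ for a subspace $\N\subset\Omega_{F_C/K_C}$, which is $\partial$-stable and satisfies the Frobenius condition.
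\end{proof}

\begin{proposition}\label{prop:descent}
If a subalgebra $\m\supset\g_F$ corresponds to the foliation $\mathcal G$, then $E(\m)\subset E(\mathcal G)$.
\end{proposition}

\begin{proof}
Let $\xi\in E(\m)$ and choose $\eta\in\g$ such that the derivation $v:=\xi-\eta$ of $P$ satisfies $[v,\m]\subset\m$. This derivation commutes with $\partial$ and coincides with $\xi$ on $K_C$. Take any extension $\xi_0$ of $\xi|_{K_C}$ to a derivation of $F_C$ and put
$$
b:=v|_{F_C}-\xi_0\in P\otimes T_C.
$$
Let $\zeta\in\g_F$. Applying $\zeta$ to the coefficients of $b$, we obtain $[\zeta,v]|_{F_C}$, which lies in $P\otimes\mathcal G$. By Proposition~\ref{prop:galois}(1), the class of $b$ in $P\otimes(T_C/\mathcal G)$ lies in $T_C/\mathcal G$. Adding a representative of this class to $\xi_0$, we obtain a derivation $\tilde\xi$ of $F_C$ such that
$$
v|_{F_C}-\tilde\xi\in P\otimes\mathcal G.
$$
Taking the commutator with $\partial$ gives $[\partial,\tilde\xi]\in\mathcal G$.

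Write $\m=W^\perp$ and $PW=P\N$ as above, and extend $\tilde\xi$ to $P$ arbitrarily. The derivation $v-\tilde\xi$ is $K_C$-linear and is annihilated by $P\N$. By Cartan's formula and the Frobenius condition, its Lie derivative preserves $P\N$. The Lie derivative along $v$ preserves $W$, because $[v,\m]\subset\m$. Therefore, $\tilde\xi$ preserves $\N$, that is, $[\tilde\xi,\mathcal G]\subset\mathcal G$.
\end{proof}

\subsection{Equations of infinite type}

Let $F$ be a primitive equation that is not flat. Then
\begin{equation}\label{eq:nosym}
T^\partial=0\qquad\text{and}\qquad F^\partial=k.
\end{equation}
Indeed, a non-zero $B\in T^\partial$ spans an invariant foliation, so $n=1$, and the connection for which $B$ is parallel makes $F$ flat. If $z\in F^\partial\smallsetminus k$, then the kernel of $\dd z$ is an invariant foliation of codimension one, so $n=1$ and $0\ne\partial_z\in T^\partial$.

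By Lemma~\ref{lem:spec} and Proposition~\ref{prop:galois}(3), for any generic solution, $\g_F$ is an open maximal subalgebra of $\g$.

\begin{definition}
A primitive equation is {\it of infinite type} if it is not flat and $\g_F$ is of type (d) for every generic solution.
\end{definition}

\begin{proposition}\label{prop:basechange}
Let $y$ be a generic solution of a primitive equation $F$ of infinite type. Let $K'\supset K$ be a small $\partial$-subfield of $\U$ over which $y_1,\ldots,y_n$ are algebraically independent. Then $F\not\subset K'_C$.
\end{proposition}

\begin{proof}
Suppose that $F$ is algebraic over $K'(z)$ for a finite tuple $z$ from $C$. Applying Lemma~\ref{lem:definition} to $F(z)$, we find a $\partial$-field $L\subset K'$ of finite transcendence degree $l$ over $K$ with $F\subset L_C$.

Let $M\subset P$ be a $\partial$-field over $K$ that is linearly disjoint from $L$ over $K$, and put $Z:=(ML)^\partial$. Since $ML$ and $C$ are linearly disjoint over $Z$, we have $M\subset L_C$ if and only if $ML$ is algebraic over $LZ$. We claim that, in this case,
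\begin{equation}\label{eq:internal}
\eta(M)\subset L_C\quad\text{for all }\eta\in\g.
\end{equation}
Indeed, $\eta|_M$ extends to an $L$-linear derivation $\eta':ML\to P$. It commutes with $\partial$, so $\eta'(Z)\subset C$. Hence, $\eta'(LZ)\subset LC$ and $\eta'(ML)\subset L_C$.

Now take any $\eta_1,\ldots,\eta_j\in\g$ and define small $\partial$-fields $M_0:=F$ and $M_i:=M_{i-1}(\eta_iM_{i-1})$. By saturation, there is a $\partial$-isomorphic copy $L'\subset\U$ of $L$ over $K$ that is linearly disjoint from $M_j$ over $K$. The $\partial$-fields $FL'$ and $FL$ are isomorphic, so $F\subset L'_C$ by the above criterion. Applying~\eqref{eq:internal} to $L'$ repeatedly, we obtain $M_j\subset L'_C$.

It follows that the smallest $\g$-stable field $\widetilde F$ containing $F$ and $K_C$ has transcendence degree at most $l$ over $K_C$. Then $\g_{\widetilde F}$ is an open ideal of $\g$ contained in $\g_F$. This is impossible for type (d).
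\end{proof}

\section{Gauss--Manin connection and integrating factors}\label{sec:GM}

We now identify the geometric meaning of types (a) and (b). Proposition~\ref{prop:flat} is needed for all the main theorems, while Propositions~\ref{prop:factor} and~\ref{prop:GM} are used only in Theorem~\ref{thm:algebraic}.

\subsection{Flat connections}

Let $y$ be a generic solution of an equation $F$ with $F^\partial=k$.

\begin{proposition}\label{prop:flat}
Let a maximal subalgebra $\m\supset\g_F$ correspond to the foliation $\mathcal G$. If $\m$ is of type {\rm(a)} or {\rm(b)}, then $\mathcal G$ is flat.
\end{proposition}

\begin{proof}
In both cases, there is an ideal $\n\subset\fL$ complementary to $\fM$. Choose a basis of $\n$. The representation of $\g$ on $\n$ is given by an $(r\times r)$-matrix $\rho$ with entries in $V$, and $\dd\rho+\rho\wedge\rho=0$ by~\eqref{eq:MC}. The projection $\g\to\g/\m\cong\n$ is given by a column $\vartheta$ with entries in $V$. We have $\vartheta=u\nu$, where $\nu$ is a column that forms a basis of the annihilator of $\mathcal G$ in $\Omega_{F_C/K_C}$, and $u\in\GL_r(P)$. Use $\nu$ to identify $T_C/\mathcal G$ with $F_C^r$.

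Define operators on $P^r$ by
$$
\nabla_\partial:=u^{-1}\circ\partial\circ u,\qquad\nabla_v:=u^{-1}\circ(v+\rho(v))\circ u=v+\Gamma(v),\quad v\in\Der_{K_C}(P),
$$
where
\begin{equation}\label{eq:Gamma}
\Gamma:=u^{-1}(\dd u+\rho u).
\end{equation}
Since $\dd\rho+\rho\wedge\rho=0$ and $\partial\rho=0$, they form a flat connection. Since $\partial\vartheta=0$, the operator $\nabla_\partial$ extends the action of $\partial$ on $T_C/\mathcal G$.

Let $\zeta\in\g_F$. We have $\vartheta([\zeta,\eta])=\rho(\zeta)\vartheta(\eta)$ for all $\eta\in\g$, so $\zeta\vartheta=-\rho(\zeta)\vartheta$. Also, $\zeta\nu=0$. Hence, $\zeta u=-\rho(\zeta)u$, that is, $\Gamma(\zeta)=0$. By Proposition~\ref{prop:galois}(1), $\Gamma(v)=0$ for every derivation $v$ that vanishes on $F_C$.

If $v$ preserves $F_C$, then $[\zeta,v]$ vanishes on $F_C$. By flatness,
$$
\zeta\circ\nabla_v=\nabla_v\circ\zeta+[\zeta,v],
$$
and the right-hand side vanishes on $F_C^r$. Therefore, $\nabla_v$ preserves $F_C^r$, and its restriction to $F_C^r$ depends only on $v|_{F_C}$. This is the required connection.
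\end{proof}

\subsection{Holonomic integrating factors}\label{sec:factors}

In this subsection, $K=\overline{\CC(x,t)}$, $\partial=\partial_x$, $d=1$, and $\delta=\partial_t$. Thus, $F=\overline{\CC(x,t,y)}$. We write $\partial_x,\partial_t,\partial_{y_i}$ for the partial derivatives on $F$, so that $\partial=\partial_x+\sum_if_i\partial_{y_i}$ on $F$.

\begin{definition}
A {\it holonomic integrating factor} is an invertible $(n\times n)$-matrix $\mu$ over an extension of the differential field $(F,\partial_x,\partial_t,\partial_{y_1},\ldots,\partial_{y_n})$ such that the matrices
$$
\mu^{-1}\partial_x\mu,\qquad\mu^{-1}\partial_t\mu,\qquad\mu^{-1}\partial_{y_i}\mu
$$
have entries in $F$ and the column $\mu\,(\dd y-f\,\dd x)$ of $1$-forms in the variables $x,y$ is closed.
\end{definition}

For $n=1$, this is an integrating factor of the form $\exp\int\gamma$, where $\gamma$ is a closed algebraic $1$-form in all three variables $x,t,y$.

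\begin{proposition}\label{prop:factor}
Suppose that $F^\partial=k$ and that, for some generic solution, $\g_F$ is a maximal subalgebra of type {\rm(a)} for which~\eqref{eq:constant} holds. Then there is a holonomic integrating factor.
\end{proposition}

\begin{proof}
We use the proof of Proposition~\ref{prop:flat} with $\nu=\dd y$. Condition~\eqref{eq:constant} says that $\delta\rho=0$. Hence, the connection remains flat after adding the operator $\nabla_\delta:=u^{-1}\circ\delta\circ u$. The last paragraph of that proof applies to every $v\in\Der_{K_C}(P)\oplus P\partial\oplus P\delta$ that preserves $F_C$. We obtain commuting operators
$$
\partial_x+\Gamma_x,\qquad\partial_t+\Gamma_t,\qquad\partial_{y_i}+\Gamma_i
$$
on $F_C^n$, where $\Gamma=\sum_i\Gamma_i\,\dd y_i$. Since $\n$ is abelian, $\dd\vartheta+\rho\wedge\vartheta=0$. Together with the description of $\nabla_\partial$, this gives
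\begin{equation}\label{eq:torsion}
\Gamma\wedge\dd y=0,\qquad\Gamma_x+\sum\nolimits_if_i\Gamma_i=-f_y.
\end{equation}

Any $\partial$-automorphism of $\U$ over $F$ preserves $C$, $P$, $\g$, $\g_F$, and the unique non-zero abelian ideal $\n$. The matrix~\eqref{eq:Gamma} does not depend on the basis of $\n$, so it is fixed by all these automorphisms. Thus, the $\Gamma_i$'s have entries in $F$, and so does $\Gamma_x$. The commutation relations that involve $\Gamma_t$ are then equations over $F$ in which $\Gamma_t$ is differentiated only with respect to $x$ and $y$. By Lemma~\ref{lem:spec}, we can replace $\Gamma_t$ by a matrix over $F$.

The system $\partial_x\mu=\mu\Gamma_x$, $\partial_t\mu=\mu\Gamma_t$, $\partial_{y_i}\mu=\mu\Gamma_i$ is integrable. Let $\mu$ be an invertible solution in an extension of $F$. The equalities~\eqref{eq:torsion} say that the differential of $\mu\,(\dd y-f\,\dd x)$ vanishes on the pairs $(\partial_{y_i},\partial_{y_j})$ and $(\partial,\partial_{y_j})$, respectively.
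\end{proof}

The converse uses the construction of Picard--Fuchs operators, as in~\cite[\S5]{GO} and~\cite{CFLS}.

\begin{proposition}\label{prop:GM}
If there is a holonomic integrating factor, then there is a generic solution $y$ such that $h_y$ is bounded.
\end{proposition}

\begin{proof}
Choose a finitely generated $k$-algebra $R\subset F$, \'etale over $k[x,y]$, that contains the entries of $f$ and of the logarithmic derivatives of $\mu$. Then $\mu R^n$ is a module with an integrable connection over $R/k$. Its de Rham cohomology is finite-dimensional over $k$ (see~\cite[Theorem~3.2.3]{HTT}), and $\partial_t$ acts on it by the Gauss--Manin connection. Hence, there are a monic operator $\Lambda\in k[\partial_t]$ of some order $s\geqslant1$ and $g\in R^n$ such that
$$
\Lambda(\partial_t)\big(\mu\,(\dd y-f\,\dd x)\big)=\dd(\mu g).
$$
In a differential extension $\widehat F$ of $F(\mu)$, take a column $H$ with $\partial_yH=\mu$ and $\partial_xH=-\mu f$. Then the column $G:=\Lambda(\partial_t)H-\mu g$ is annihilated by $\partial_x$ and by all $\partial_{y_i}$.

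On the polynomial ring $\widehat F[y^{(1)},y^{(2)},\ldots]$, define commuting derivations by
$$
\delta|_{\widehat F}=\partial_t+\sum\nolimits_iy_i^{(1)}\partial_{y_i},\quad\delta y^{(j)}=y^{(j+1)},\qquad\partial|_{\widehat F}=\partial_x+\sum\nolimits_if_i\partial_{y_i},\quad\partial y^{(j)}=\delta^jf.
$$
They preserve the subring $A:=F[y^{(1)},y^{(2)},\ldots]$. By induction on $j\geqslant1$, the column $\mu^{-1}(\delta^jH-\partial_t^jH)-y^{(j)}$ has entries in $F[y^{(1)},\ldots,y^{(j-1)}]$. Therefore,
$$
\Psi:=\mu^{-1}\big(\Lambda(\delta)H-G\big)\in y^{(s)}+F[y^{(1)},\ldots,y^{(s-1)}]^n.
$$
Since $\partial H=\partial G=0$, we have $\partial\Psi=-(\mu^{-1}\partial\mu)\Psi$. Thus, the ideal of $A$ generated by the entries of all $\delta^j\Psi$ is stable under both derivations. The quotient is the polynomial ring $F[y^{(1)},\ldots,y^{(s-1)}]$. An embedding of its fraction field into $\U$ gives a generic solution with $h_y\leqslant ns$.
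\end{proof}

\section{Isomonodromic non-linear differential equations}\label{sec:main}

We now put the previous sections together. Theorems~\ref{thm:general}, \ref{thm:primitive}, and~\ref{thm:joint} hold over any field $K$, and Theorem~\ref{thm:algebraic} treats algebraic coefficients. The relation to model theory is explained in Section~\ref{sec:minimal}, and concrete equations are discussed in Section~\ref{sec:examples}.

\subsection{Main results}

\begin{theorem}\label{thm:general}
Let $F$ be an equation with $F^\partial=k$, and let $\F$ be a maximal invariant foliation of codimension $r$ that is not flat. Put $e:=d-\dim_kE(\F)$. Then every generic solution satisfies
$$
h_y(s)\geqslant r\binom{s+e}{e}\qquad\text{for all }s\geqslant0.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spec}, the foliation $\F_C$ is maximal and not flat. By Propositions~\ref{prop:galois}(3) and~\ref{prop:flat}, it corresponds to a maximal subalgebra $\m\supset\g_F$ of codimension $r$ and of type (c) or (d). By Proposition~\ref{prop:descent} and Lemma~\ref{lem:spec}, $\dim_CE(\m)\leqslant\dim_kE(\F)$. Hence, Propositions~\ref{prop:galois}(2) and~\ref{prop:bound} give
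$$
h_y(s)\geqslant\dim\g/\g_F^{(s)}\geqslant\dim\g/\m^{(s)}\geqslant r\binom{s+e}{e}.\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:primitive}
Let $F$ be a primitive equation of order $n$ that is not flat. Put $e:=d-\dim_kE(0)$.
\begin{enumerate}
\item[\rm(1)] Every generic solution satisfies $h_y(s)\geqslant n\binom{s+e}{e}$ for all $s$, and there is a generic solution for which equality holds for all $s$.
\item[\rm(2)] All generic solutions are differentially independent if and only if there is no non-zero direction of isomonodromy.
\item[\rm(3)] The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F$ is isomonodromic;
\item[\rm(ii)] there is a generic solution with bounded $h_y$;
\item[\rm(iii)] for each $i$, there is a generic solution $y$ such that the entries of $y,\delta_iy,\delta_i^2y,\ldots$ are algebraically dependent over $K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

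\begin{proof}
The inequality follows from~\eqref{eq:nosym} and Theorem~\ref{thm:general}. By~\eqref{eq:nosym}, for $\xi\in E(0)$, the extension $\tilde\xi$ that commutes with $\partial$ is unique. Hence, $E(0)$ is closed under the bracket, and $\xi\mapsto\tilde\xi$ is a $k$-linear homomorphism of Lie rings.

Let us construct a solution that attains the bound. After renumbering, $D=D'\oplus E(0)$, where $D'$ is spanned by $\delta_1,\ldots,\delta_e$. Choose the basis $\xi_i\in\delta_i+D'$, $e<i\leqslant d$, of $E(0)$. Then $[\xi_i,D']\subset D'$ and $[\xi_i,\xi_j]\in E(0)\cap D'=0$.

Let $A$ be the polynomial ring over $F$ in the indeterminates $\theta y_j$, where $\theta\ne1$ runs over the monomials in $\delta_1,\ldots,\delta_e$, with the natural action of these derivations. Extend $\partial$ and $\tilde\xi_i$ from $F$ to $A$ by
$$
\partial(\theta y_j):=\theta(\partial y_j),\qquad\xi_i(\theta y_j):=\theta(\tilde\xi_iy_j)+[\xi_i,\theta]\,y_j,
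$$
where $[\xi_i,\theta]$ is computed in the ring of differential operators and lies in $k[\delta_1,\ldots,\delta_e]$. These extensions have the required commutators with $\delta_1,\ldots,\delta_e$. The derivations $[\partial,\xi_i]$ and $[\xi_i,\xi_j]$ of $A$ vanish on $F$ and commute with $\delta_1,\ldots,\delta_e$, so they are zero. Thus, $A$ is a differential algebra over $K$, and we embed it into $\U$. Since the $\xi_i$'s preserve $F$, the field $F_s$ is algebraic over the field generated by the $\theta y_j$ of order at most $s$. This proves (1), and (2) follows from (1).

If $E(0)=D$, then the derivations $\tilde\delta_i$ commute. Hence, (i) is equivalent to $e=0$, which is equivalent to (ii) by (1). Clearly, (ii) implies (iii). Finally, apply (2) with $\delta_i$ as the only parametric derivation. We see that (iii) implies $\delta_i\in E(0)$ for all $i$.
\end{proof}

Part (3) is a non-linear counterpart of~\cite[Theorems~6.3 and~6.6]{GO}. Note that the solution in (iii) may depend on $i$.

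\begin{theorem}\label{thm:joint}
Let $F^1,\ldots,F^l$ be primitive equations of infinite type. Let $n_i$ be the order of $F^i$, let $e_i$ be the codimension of its space of directions of isomonodromy, and let $y^i$ be a generic solution of it. Let $K'\supset K$ be a small $\partial$-subfield of $\U$. Suppose that each tuple $y^i$ is algebraically independent over $K'$, and that each pair $(y^i,y^j)$, $i\ne j$, is algebraically independent over $K$. Then, for all $s$,
$$
\trdeg\Big(K'\big(\delta^\alpha y^i:|\alpha|\leqslant s,\ 1\leqslant i\leqslant l\big)\big/K'\Big)\geqslant\sum_{i=1}^ln_i\binom{s+e_i}{e_i}.
$$
In particular, if none of the equations has a non-zero direction of isomonodromy, then the entries of all $\delta^\alpha y^i$ are algebraically independent over $K'$.
\end{theorem}

\begin{proof}
Fix $s$. Let $M$ be the compositum of $K_C$ and the fields $F_s^i$. By Lemma~\ref{lem:definition}, there is a $\partial$-field $L\subset K'_C$ of finite transcendence degree over $K_C$ such that $\trdeg(ML/L)=\trdeg(MK'_C/K'_C)$. It suffices to bound this number from below. Put
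$$
\m_i:=\g_{F^i},\qquad\h_j:=\g_L\cap\m_1^{(s)}\cap\ldots\cap\m_j^{(s)}.
$$
By Proposition~\ref{prop:galois}, the $\h_j$'s are open subalgebras and $\trdeg(ML/L)=\sum_{j=1}^l\dim\h_{j-1}/\h_j$. As in the proof of Theorem~\ref{thm:general}, the codimension of $E(\m_j)$ is at least $e_j$. Thus, by Proposition~\ref{prop:bound}, it is enough to show that $\h_{j-1}\not\subset\m_j$.

Let $\fa_i$, $\fL^i$, and $\fS^i$ be the objects attached to $\m_i$ in Section~\ref{sec:lie}. By Propositions~\ref{prop:basechange} and~\ref{prop:galois}(1), neither $\g_L$ nor any $\m_i$ with $i\neq j$ is contained in $\m_j$. By Lemma~\ref{lem:primitive}(3), their images in $\fL^j$ contain $\fS^j$.

We claim that $\fa_i\not\subset\fa_j$ for $i\ne j$. Otherwise $\fa_i=\fa_j$, because the proper quotients of $\fL^i$ have dimension at most one. Then $\m_i/\fa_i$ contains the non-zero ideal $\fS^j$, which is a contradiction.

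Hence, the image of $\fa_i$ in $\fL^j$ contains $\fS^j$. By~\eqref{eq:mult}, $\fa_i^{(s)}$ contains all commutators of length $s+1$ of elements of $\fa_i$. Also, the intersection of two ideals contains their commutator. Since $[\fS^j,\fS^j]$ is dense in $\fS^j$, it follows that the image in $\fL^j$ of the ideal
$$
\mathfrak b:=\bigcap\nolimits_{i<j}\fa_i^{(s)}
$$
contains $\fS^j$ (for $j=1$, we put $\mathfrak b:=\g$). The image of $\g_L\cap\mathfrak b$ is closed, has finite codimension in the image of $\mathfrak b$, and is normalized by the image of $\g_L$. So, it meets $\fS^j$ in an ideal of finite codimension, and hence contains $\fS^j$. As $\g_L\cap\mathfrak b\subset\h_{j-1}$, we conclude that $\h_{j-1}\not\subset\m_j$.
\end{proof}

\subsection{Equations with algebraic coefficients}

\begin{theorem}\label{thm:algebraic}
In the setting of Section~\ref{sec:factors}, let $\partial_xy=f(x,t,y)$ be a primitive equation, for example, any equation of order one. The following are equivalent:
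\begin{enumerate}
\item[\rm(i)] some generic solution is not differentially independent;
\item[\rm(ii)] for some generic solution, each of $y_1,\ldots,y_n$ satisfies a non-trivial algebraic differential equation with respect to $t$ over $\CC(x,t)$;
\item[\rm(iii)] the equation is isomonodromic or has a holonomic integrating factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) means that $h_y$ is bounded, so it implies (i). Assume (iii). If $F$ is isomonodromic, embed $(F,\partial,\tilde\delta)$ into $\U$ to obtain $h_y=n$. Otherwise, apply Proposition~\ref{prop:GM}. In both cases, (ii) holds.

Assume (i). If there is $z\in F^\partial\smallsetminus k$, then $n=1$ by primitivity, and the extension of $\delta$ to $F$ that annihilates $z$ commutes with $\partial$. So, we may suppose that $F^\partial=k$. Then $\g_F$ is maximal, and $\dim\g/\g_F^{(s)}\leqslant h_y(s)<n(s+1)$ for some $s$. Apply Proposition~\ref{prop:one}. In its first case, $F$ is isomonodromic by Proposition~\ref{prop:descent} and Lemma~\ref{lem:spec}. In its second case, Proposition~\ref{prop:factor} gives a holonomic integrating factor.
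\end{proof}

\subsection{Relation to strongly minimal sets}\label{sec:minimal}

An infinite definable set is strongly minimal if each of its definable subsets is finite or cofinite. Equivalently, over any small algebraically closed differential field of definition, all its non-algebraic points have the same type.

Let $f\in K[y]^n$ and $X:=\{y\in\U^n:\partial y=f(y)\}$. The set $X$ is strongly minimal in the ordinary differential field $(\U,\partial)$ if and only if, for every small $\partial$-field $K'\supset K$, each point of $X$ is either algebraic or algebraically independent over $K'$. This always holds for $n=1$.

\begin{corollary}\label{cor:minimal}
Suppose that $X$ is strongly minimal in $(\U,\partial)$, and that the equation is primitive of infinite type and has no non-zero direction of isomonodromy. Then $X$ is strongly minimal in $(\U,\partial,\delta_1,\ldots,\delta_d)$, and its Kolchin polynomial is $n\binom{s+d}{d}$.
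\end{corollary}

\begin{proof}
Let $K'\supset K$ be a small algebraically closed differential field. By Theorem~\ref{thm:joint}, for each $y\in X$ that is not defined over $K'$, the entries of all $\delta^\alpha y$ are algebraically independent over $K'$. Together with the equation $\partial y=f(y)$, this determines the differential ideal of $y$ over $K'$. By quantifier elimination~\cite{McGrail}, it determines the type of $y$.
\end{proof}

\subsection{Examples}\label{sec:examples}

We begin with the equation proposed in~\cite{LS}.

\begin{example}\label{ex:abel}
Let $d\geqslant1$, let $c$ be a differential indeterminate with respect to $\partial,\delta_1,\ldots,\delta_d$, and let $K:=\overline{\Q\langle c\rangle}$, so that $k=\overline\Q$. We show that {\it the set
$$
\{y\in\U:\ \partial y=y^3+c\}
$$
is strongly minimal and has infinite transcendence degree}, by checking the hypotheses of Corollary~\ref{cor:minimal}.

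First, consider any equation $\partial y=f$ of order one that is not flat and not of infinite type. By Proposition~\ref{prop:flat} and Lemma~\ref{lem:spec}, for some generic solution, $\g_F$ is of type (c), so $\fL=\mathfrak{sl}_2$. We recall the classical computation with Godbillon--Vey sequences (cf.~\cite{Casale}). There are $\omega_0,\omega_1,\omega_2\in V$ with $\omega_0=u\,\dd y\neq0$ and
$$
\dd\omega_0=\omega_0\wedge\omega_1,\qquad\dd\omega_1=\omega_0\wedge\omega_2,\qquad\dd\omega_2=\omega_1\wedge\omega_2.
$$
The first two equalities give $\omega_1=v\,\dd y-\dd u/u$ and $\omega_2=(w\,\dd y-\dd v)/u$ for some $v,w\in P$. The third shows that $R:=w-v^2/2$ lies in $F_C$. The conditions $\partial\omega_i=0$ read
$$
\partial u=-f_yu,\qquad\partial v=-f_yv-f_{yy},\qquad\partial w=-2f_yw-f_{yy}v-f_{yyy}.
$$
Hence,
\begin{equation}\label{eq:projective}
\partial R+2f_y\,R=-f_{yyy}.
\end{equation}
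By Lemma~\ref{lem:spec}, this equation has a solution in $F$.

Thus, for $f=y^3+c$, it suffices to show that the equations~\eqref{eq:affine}, \eqref{eq:projective}, and~\eqref{eq:B} with $\xi\ne0$, that is,
$$
\partial v+3y^2v=-6y,\qquad\partial R+6y^2R=-6,\qquad\partial B-3y^2B=\xi c,
$$
have no solutions in $F$. Taking normalized traces, we may look for solutions in $K(y)$. A pole at $y=a\in K$ is possible only if $\partial a=a^3+c$, since otherwise $\partial$ increases the order of the pole. There is no such $a$: if $a\notin\overline\Q$, then $\partial a$ has a higher order in $\partial$ than both $a$ and $c$. Hence, $v$, $R$, and $B$ are polynomials in $y$.

If the degree of the polynomial is $j$ and its leading coefficient is $b$, then the coefficient of $y^{j+2}$ on the left-hand side is $(j+3)b$, $(j+6)b$, and $(j-3)b$, respectively. This excludes $v$ and $R$ and shows that $B=b_3y^3+b_2y^2+b_1y+b_0$. Comparing the other coefficients, we obtain
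$$
b_2=0,\qquad\partial b_3=2b_1,\qquad b_0=b_3c,\qquad\partial b_1=0,\qquad\partial b_0+b_1c=\xi c.
$$
Then $\partial^2b_3=0$, so $b_3\in\overline\Q$ and $b_1=0$. The last equality becomes $b_3\,\partial c=\xi c$, which forces $\xi=0$.
\end{example}

The next example uses known facts about the Painlev\'e equations with fixed parameters.

\begin{example}\label{ex:painleve}
Consider one of the Painlev\'e equations II--VI in Okamoto's polynomial Hamiltonian form
$$
\partial_xq=H_p,\qquad\partial_xp=-H_q,
$$
with independent parameters $\alpha_1,\ldots,\alpha_d$, chosen so that the B\"acklund transformations act on them by affine maps. Put $K:=\overline{\Q(x,\alpha)}$, $\delta_i:=\partial_{\alpha_i}$, and $\omega:=\dd p\wedge\dd q$. The following holds for very general complex values of the parameters, and we apply it through an embedding $k\to\CC$.
\begin{enumerate}
\item[(A)] The solution set is strongly minimal in $(\U,\partial)$. This is due to Umemura, Watanabe, and others; see~\cite{NP}.
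\item[(B)] The Malgrange groupoid consists of all germs that preserve the vector field of the equation, the form $\dd x$, and the area form $\omega$ on the fibers~\cite{CD}.
\item[(C)] The $(p,q)$-plane is an open subset of a smooth surface $S$, the space of initial conditions. On the family of these surfaces, the equation is regular and $\omega$ is regular and nowhere zero. The added curves correspond to movable poles and are not invariant~\cite{Okamoto}. The periods of $\omega$ on $S$ are affine functions of $\alpha$, and they span the same complex vector space as $1,\alpha_1,\ldots,\alpha_d$~\cite{Sakai}.
\end{enumerate}

The Malgrange groupoid preserves, up to a finite ambiguity, every algebraic foliation or connection that is invariant under the equation. The area-preserving germs fixing a point preserve neither a finite set of tangent lines nor a finite set of connections. So, by (B), the equation is primitive and not flat.

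Since $\omega\in\wedge^2V_F$ is annihilated by $\g_F$, the algebra $\fM$ acts on the plane $\fL/\fM$ with trace zero. This excludes type (c). Indeed, a parabolic subalgebra acts with non-zero trace. A semisimple $\fM$ acts faithfully, so it is $0$ or $\mathfrak{sl}_2$, and there are no simple Lie algebras of dimension $2$ or $5$. Thus, the equation is of infinite type.

Let $\xi\in E(0)$. The extension $\tilde\xi$ is unique, so it is invariant under the Galois group of $F$ over $K(p,q)$ and preserves $K(p,q)$. Since it commutes with $\partial$, its polar curves on $S$ are invariant. By (A) and (C), there are no invariant curves, so $\tilde\xi$ is regular on $S$. Write $\tilde\xi\omega=\lambda\omega$. Then $\partial\lambda=0$, whence $\lambda\in k$. Differentiating under the integral sign, we see that every period $\pi$ of $\omega$ satisfies $\xi\pi=\lambda\pi$. By (C), the same holds for the functions $1,\alpha_1,\ldots,\alpha_d$. The first of them gives $\lambda=0$, and then the others give $\xi=0$.

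Let $K'\supset K$ be a small $\partial$-field; it may contain, for instance, all meromorphic functions of $\alpha$ on a domain. Theorem~\ref{thm:joint} and (A) give the following. {\it Let $(p_1,q_1),\ldots,(p_l,q_l)$ be solutions such that none of them is algebraic over $K'$ and none is algebraic over the field generated over $K$ by another one. Then all the partial derivatives with respect to $\alpha$, of all orders, of $p_1,q_1,\ldots,p_l,q_l$ are algebraically independent over $K'$.} By Corollary~\ref{cor:minimal}, each of these five equations also defines a strongly minimal set of infinite transcendence degree.
\end{example}

Finally, we illustrate Theorem~\ref{thm:algebraic}.

\begin{example}\label{ex:vdp}
The orbits of the van der Pol vector field
$$
v=y\,\partial_x+\big(t(1-x^2)y-x\big)\,\partial_y
$$
satisfy the equation $\partial_xy=t(1-x^2)-x/y$. By Odani's theorem~\cite{Odani}, $v$ has no invariant algebraic curves for real $t\ne0$, and hence none over $k=\overline{\CC(t)}$. In particular, every solution is generic.

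Suppose that $\mu$ is a holonomic integrating factor. The normalized trace of $\dd\log(\mu/y)$ is a closed rational form $\gamma$ in $x,y$ over $k$ with $\gamma(v)=-\dv v$. Such a form has no pole along a non-invariant curve, as one sees in local coordinates that straighten $v$. Hence, $\gamma$ is polynomial. This is impossible, because $v$ vanishes at the origin, where $\dv v=t$.

Suppose that the equation is isomonodromic. Taking the normalized trace in~\eqref{eq:B} and putting $g:=yB$, we obtain $g\in k(x,y)$ with
$$
v(g)-t(1-x^2)\,g=(1-x^2)\,y^2.
$$
Again, $g$ is a polynomial. The operator $y\,\partial_x+(ty-x)\,\partial_y-t$ is invertible on constants and on linear forms, so $g=ax^2+bxy+cy^2+\ldots$. The quadratic terms give $b+ta=0$, $a=c$, and $b+tc=1$, which is a contradiction.

Thus, {\it no solution $y(x,t)$ satisfies a non-trivial algebraic differential equation with respect to $t$ over $\CC(x,t)$}. This applies, in particular, to the arcs of the limit cycle.
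\end{example}

\end{document}
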